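\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}^\beta_\infty}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of dimension stable spaces]{On a characterization of dimension stable spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
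In this paper, we characterize the spaces $DS_\beta(\R^d)$, $0<\beta<d$, of Spector and Stolyarov. A finite measure belongs to $DS_\beta(\R^d)$ if and only if its fractional heat maximal function is integrable with respect to Hausdorff content, and it is then a norm convergent series of atoms whose total variations satisfy Frostman's condition. We deduce a description of all trace measures for Riesz potentials of every order. We also extend the Sobolev inequality and the dimension estimate to strictly larger spaces, in the sharp range of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and Main Results}
The Dirac mass rules out two estimates that one would like to have in the space $M_b(\R^d)$ of finite signed Radon measures. The first is a Sobolev inequality in $L^{d/(d-\alpha)}(\R^d)$ for the Riesz potential
\begin{align*}
I_\alpha\mu(x)=\frac{1}{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}\mu(x)\,dt=\frac{1}{\gamma(\alpha)}\int_{\R^d}\frac{d\mu(y)}{|x-y|^{d-\alpha}},\qquad \alpha\in(0,d).
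\end{align*}
The second is a lower bound for the Hausdorff dimension that passes to weak-star limits. Both are available in the real Hardy space, and also for gradients and for divergence free fields. D. Spector and D. Stolyarov \cite{SS} introduced a scale of spaces of scalar measures which accounts for these examples.

To recall it, we write $\|\mu\|$ for the total variation norm and set
\begin{align*}
\M\mu(x):=\sup_{t>0}t^{(d-\beta)/2}|e^{t\Delta}\mu(x)|,\qquad [\mu]_\beta:=\sup_{x\in\R^d,\,r>0}\frac{|\mu|(B(x,r))}{r^\beta}.
\end{align*}
Unless stated otherwise, a cube is a set $Q=z_Q+(-\ell(Q),\ell(Q))^d$. This convention changes the norm of \cite{SS} only by a bounded factor.

\begin{definition}[$\beta$-atomic space]
A \emph{$\beta$-atom} is a measure $a$ such that, for some cube $Q$,
\begin{align*}
\supp a\subset Q,\qquad a(Q)=0,\qquad \M a\leq \ell(Q)^{-\beta},\qquad \|a\|\leq1.
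\end{align*}
The space $DS_\beta(\R^d)$ consists of the weak-star limits $\mu=\lim_n\sum_{i=1}^n\lambda_{i,n}a_{i,n}$ in which the $a_{i,n}$ are $\beta$-atoms and $\limsup_n\sum_i|\lambda_{i,n}|<\infty$. The infimum of these upper limits is $\|\mu\|_{DS_\beta}$.
\end{definition}

Let $\Hc$ be the Hausdorff content. For $1\leq q\leq\infty$ we use the quasi-norms
\begin{align*}
\|g\|_{L^{1,q}(\Hc)}:=\big\|\lambda\,\Hc(\{|g|>\lambda\})\big\|_{L^q((0,\infty),\,d\lambda/\lambda)},
\end{align*}
so that $q=1$ gives the Choquet integral $\int|g|\,d\Hc$. For $\mu\in DS_\beta(\R^d)$, the main results of \cite{SS} are a Besov--Lorentz Sobolev inequality for all $\alpha\in(0,d)$, the trace inequality
\begin{align}\label{oldtrace}
\|I_\alpha\mu\|_{L^1(\nu)}\lesssim[\nu]_{d-\alpha}\|\mu\|_{DS_\beta},\qquad d-\beta<\alpha<d,
\end{align}
the maximal inequality
\begin{align}\label{oldmax}
\int_{\R^d}\M\mu\,d\Hc\lesssim\|\mu\|_{DS_\beta},
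\end{align}
and the dimension estimate $|\mu|\ll\mathcal{H}^\beta$. The last is derived from a version of \eqref{oldmax} for a grand maximal function.

These are all necessary conditions for membership in $DS_\beta(\R^d)$. When $\beta=d$ the space is $\mathrm{H}^1(\R^d)$, and the converse of \eqref{oldmax} is the classical theorem of Fefferman and Stein \cite{FS}, Coifman \cite{Coifman} and Latter \cite{Latter}. When $\beta<d$, membership has been verified by geometric constructions: surgery on loops for divergence free measures \cite{HS,CGHS}, and the coarea formula with a boxing identity for gradients \cite{SSS}. Hardy-type spaces built on Hausdorff content also have atomic decompositions \cite{DX,YSY}, but these are spaces of distributions, and the decompositions do not keep track of total variation.

Our first result is the converse of \eqref{oldmax} for every $\beta\in(0,d)$. It holds with a more restrictive class of atoms, which is suggested by \cite{HS} and discussed in \cite{CGHS}.

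\begin{definition}[Frostman atom]
A \emph{Frostman $\beta$-atom} is a measure $a$ such that $\supp a\subset Q$, $a(Q)=0$ and $[a]_\beta\leq\ell(Q)^{-\beta}$ for some cube $Q$.
\end{definition}

Let $\HL^\#u(x)=\sup_{B\ni x}|B|^{-1}\int_B|u-u_B|$ be the sharp maximal function, where $B$ ranges over open balls and $u_B$ is the mean of $u$ on $B$.

\begin{theorem}\label{characterization}
Let $\beta\in(0,d)$. For $\mu\in M_b(\R^d)$ the following four quantities, finite or not, are comparable with constants that depend only on $\beta$ and $d$:
\begin{align*}
N_1&=\|\mu\|_{DS_\beta},\\
N_2&=\|\mu\|+\int_{\R^d}\M\mu\,d\Hc,\\
N_3&=\|\mu\|+\int_{\R^d}\HL^\#(I_{d-\beta}\mu)\,d\Hc,\\
N_4&=\inf\Big\{\sum_{i=1}^\infty|\lambda_i|\colon \mu=\sum_{i=1}^\infty\lambda_ia_i\text{ in }M_b(\R^d),\ a_i\text{ Frostman $\beta$-atoms}\Big\}.
\end{align*}
\end{theorem}

Thus $DS_\beta(\R^d)$ is the largest space of finite measures on which \eqref{oldmax} holds, and the weak-star limits in its definition may be replaced by series. The term $\|\mu\|$ cannot be omitted from $N_2$, see Example \ref{massneeded}. The bound $N_3\lesssim N_1$ is a substitute for \eqref{oldtrace} at the endpoint $\alpha=d-\beta$, where that inequality fails. It strengthens \eqref{oldmax}, because $\M\mu\lesssim\HL^\#(I_{d-\beta}\mu)$ pointwise.

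Our second result settles the trace problem for all $\alpha$, by a testing condition in the spirit of Sawyer \cite{Sawyer}.

\begin{theorem}\label{trace}
Let $\alpha,\beta\in(0,d)$ and let $\nu\geq0$ be a Radon measure. The best constant in the inequality
\begin{align}\label{traceineq}
\|I_\alpha g\|_{L^1(\nu)}\leq C\|g\|_{DS_\beta},\qquad g\in C_c^\infty(\R^d),\quad \int g=0,
\end{align}
is comparable to
\begin{align*}
T(\nu):=\sup_Q\frac{1}{\ell(Q)^\beta}\int_QI_\alpha(\chi_Q\nu)\,d\Hc.
\end{align*}
If $T(\nu)<\infty$ and $\mu\in DS_\beta(\R^d)$, then the integral in $t$ that defines $I_\alpha\mu$ converges absolutely $\nu$-almost everywhere, and $\|I_\alpha\mu\|_{L^1(\nu)}\lesssim T(\nu)\|\mu\|_{DS_\beta}$.
\end{theorem}

Theorem \ref{characterization} places $DS_\beta(\R^d)$ at one end of a scale. For $1\leq q\leq\infty$, let $DS_\beta^q(\R^d)$ consist of the measures with
\begin{align*}
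\|\mu\|_{DS_\beta^q}:=\|\mu\|+\|\M\mu\|_{L^{1,q}(\Hc)}<\infty.
\end{align*}
Then $DS^1_\beta=DS_\beta$, while $DS_\beta^\infty=M_b$ by the weak-type bound \eqref{weak} below. For $q>1$ these spaces are strictly larger than $DS_\beta$, and they still support Sobolev inequalities.

\begin{theorem}\label{sobolev}
Let $\alpha,\beta\in(0,d)$, $p=d/(d-\alpha)$ and $1\leq q\leq\infty$. There exists a constant $C=C(\alpha,\beta,q,d)>0$ such that
\begin{align*}
\|I_\alpha\mu\|_{L^{p,q}(\R^d)}+\Big\|t^{\alpha/2}\|e^{t\Delta}\mu\|_{L^{p,1}(\R^d)}\Big\|_{L^q(dt/t)}\leq C\|\mu\|_{DS_\beta^q}
\end{align*}
for all $\mu\in DS_\beta^q(\R^d)$.
\end{theorem}

The second term is the Besov--Lorentz norm of $I_\alpha\mu$, written with the heat semigroup. The case $q=1$ is the Sobolev inequality of \cite{SS}, and $q=\infty$ is the classical weak-type estimate for measures. The exponent $q$ is optimal, see Example \ref{sharp}. In particular, $I_\alpha$ is bounded from $DS^q_\beta(\R^d)$ to $L^p(\R^d)$ if and only if $q\leq p$.

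For the dimension estimate we obtain a necessary and sufficient condition. Every $\mu\in M_b(\R^d)$ splits uniquely as $\mu_a+\mu_s$, where $|\mu_a|\ll\mathcal{H}^\beta$ and $\mu_s$ is the restriction of $\mu$ to an $\mathcal{H}^\beta$-null Borel set.

\begin{theorem}\label{dimension}
Let $\beta\in(0,d)$. For all $\mu\in M_b(\R^d)$,
\begin{align*}
\|\mu_s\|\lesssim\liminf_{\lambda\to\infty}\lambda\,\Hc(\{\M\mu>\lambda\})\leq\limsup_{\lambda\to\infty}\lambda\,\Hc(\{\M\mu>\lambda\})\lesssim\|\mu_s\|.
\end{align*}
In particular, $|\mu|\ll\mathcal{H}^\beta$ if and only if the lower limit is zero.
\end{theorem}

The lower bound adapts Stein's reverse weak-type inequality \cite{SteinLlogL} to Hausdorff content. A capacitary limiting weak-type estimate of a different kind is given in \cite{XZ}. From Theorem \ref{dimension} we obtain

\begin{corollary}\label{stability}
Let $\beta\in(0,d)$ and $1\leq q<\infty$. If $\mu$ is a weak-star limit of a bounded sequence in $DS_\beta^q(\R^d)$, then $\mu\in DS^q_\beta(\R^d)$ and $|\mu|\ll\mathcal{H}^\beta$. Hence the lower Hausdorff dimension of $\mu$ is at least $\beta$.
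\end{corollary}

The Dirac mass shows that this fails for $q=\infty$.

Theorems \ref{characterization}, \ref{trace} and \ref{sobolev} rest on a decomposition of arbitrary finite measures. Let $L=L(d)$ be a large integer, fixed in Section \ref{decomposition}, and put
\begin{align*}
A=L^d,\qquad N=2d+2,\qquad \ell_k=L^k.
\end{align*}
Let $\Q_k$ be the family of cubes with $\ell(Q)=\ell_k$ and $z_Q\in\ell_k\Z^d$, and let $\Q=\bigcup_{k\in\Z}\Q_k$.

\begin{theorem}\label{master}
Let $\beta\in(0,d)$ and $\mu\in M_b(\R^d)$. There exist a family $\Sel\subset\Q$ and, for $Q\in\Sel$, integers $j(Q)$ and measures $a_Q$ with the following properties, where $w(Q)=A^{j(Q)}\ell(Q)^\beta$.
\begin{enumerate}
\item $\supp a_Q\subset Q$, $[a_Q]_\beta\lesssim\ell(Q)^{-\beta}$, and $a_Q$ annihilates polynomials of degree less than $N$.
\item $\scalprod{\mu}{\psi}=\sum_{Q\in\Sel}w(Q)\scalprod{a_Q}{\psi}$ for every Schwartz function $\psi$, and the series converges absolutely.
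\item The numbers $x_j=\sum_{Q\in\Sel,\,j(Q)=j}w(Q)$ satisfy $\|x\|_{\ell^q(\Z)}\lesssim\|\mu\|_{DS_\beta^q}$ for all $q\in[1,\infty]$.
\end{enumerate}
\end{theorem}

The classical argument for $\beta=d$ uses Whitney cubes of the level sets of a maximal function, and for such cubes $\sum\ell(Q)^\beta$ is not controlled by Hausdorff content. We instead move from small scales to large ones. We cut off an atom when we reach the top of a cube in an efficient cover of a level set, or when too much mass has accumulated. The Choquet integral pays for cuts of the first kind, and the total variation pays for those of the second. Each cut is made with the polynomial projections of \cite{FS,Latter}. Cutting where mass accumulates is similar in spirit to the surgery in \cite{HS}.

The paper is organized as follows. Subsection \ref{examples} contains examples and Section \ref{preliminaries} collects the tools we need. In Section \ref{decomposition} we prove Theorem \ref{master}. In Section \ref{proofs} we deduce Theorems \ref{characterization}, \ref{trace} and \ref{sobolev}. In Section \ref{dimensionsection} we prove Theorem \ref{dimension} and Corollary \ref{stability}.

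\subsection{Examples}\label{examples}
The first two examples concern sharpness, and the other two show how the criteria are applied.

\begin{example}\label{massneeded}
Let $g\in C_c^\infty(\R^d)$ be even and non-zero, and let $\mu_n=g(x)\sin(nx_1)$. These functions have mean zero, and $\|\mu_n\|$ tends to a positive limit. By Lemma \ref{decay}, $\M\mu_n\lesssim(1+|x|)^{-\beta-1}$. Moreover $\M\mu_n\to0$ uniformly: for small $t$ use $\beta<d$, and for the other $t$ integrate by parts. Hence $\int\M\mu_n\,d\Hc\to0$.
\end{example}

\begin{example}\label{sharp}
Let $p_t$ be the heat kernel and $\mu_\epsilon=p_{\epsilon^2}-p_1$ for small $\epsilon>0$. Then
\begin{align*}
\M\mu_\epsilon(x)\lesssim(\epsilon+|x|)^{-\beta}(1+|x|)^{-1},\qquad I_\alpha\mu_\epsilon(x)\gtrsim|x|^{\alpha-d}\quad\text{for }\epsilon\leq|x|\leq c.
\end{align*}
Therefore $\|\mu_\epsilon\|_{DS_\beta^q}\lesssim|\log\epsilon|^{1/q}$ and $\|I_\alpha\mu_\epsilon\|_{L^{p,r}}\gtrsim|\log\epsilon|^{1/r}$. So in Theorem \ref{sobolev} one cannot replace $L^{p,q}$ by $L^{p,r}$ with $r<q$.

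Now let $\mu=\sum_{n\geq1}2^{-n}\mu_{\epsilon_n}$ with $\epsilon_n=\exp(-2^n)$. Near the origin one has $\M\mu\lesssim|x|^{-\beta}/\log(1/|x|)$ and $I_\alpha\mu\gtrsim|x|^{\alpha-d}/\log(1/|x|)$. Thus $\mu\in DS_\beta^q$ for every $q>1$, while $I_\alpha\mu\notin L^{p,1}$ and so $\mu\notin DS_\beta$.
\end{example}

\begin{example}
Let $d\nu=|x|^{-\alpha}dx$. For $y\in Q$ one has $I_\alpha(\chi_Q\nu)(y)\lesssim1+\log^+(\ell(Q)/|y|)$, and so $T(\nu)<\infty$. Theorem \ref{trace} gives the Hardy inequality
\begin{align*}
\int_{\R^d}\frac{|I_\alpha\mu(x)|}{|x|^\alpha}\,dx\lesssim\|\mu\|_{DS_\beta}
\end{align*}
for all $\alpha,\beta\in(0,d)$, including the range $\alpha\leq d-\beta$ excluded from \eqref{oldtrace}.
\end{example}

\begin{example}
Let $d\geq2$, $\beta=d-1$ and $u\in C_c^\infty(\R^d)$. As noted in \cite{SS}, Adams' inequality \cite[Theorem B]{Adams88} gives $\int\M(\partial_iu)\,d\Hc\lesssim\|\nabla u\|_{L^1}$. Theorem \ref{characterization} turns this into the embedding $\|\partial_iu\|_{DS_{d-1}}\lesssim\|\nabla u\|_{L^1}$ of \cite{SSS}.
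\end{example}

\section{Preliminaries}\label{preliminaries}
From now on $\beta\in(0,d)$. Implicit constants depend only on $d$, $\beta$ and the exponents in the statement at hand. We write $\HL$ for the Hardy--Littlewood maximal operator.

We use two known results on Hausdorff content. The first is Adams' duality \cite[Proposition 1 and its Corollary]{Adams88}: for lower semicontinuous $g\geq0$,
\begin{align}\label{adams}
\int g\,d\Hc\approx\sup\Big\{\int g\,d\sigma\colon\sigma\geq0,\ [\sigma]_\beta\leq1\Big\}.
\end{align}
The functions $\M\mu$ and $\HL^\#u$, and Riesz potentials of non-negative measures, are lower semicontinuous. The second result is the weak-type inequality of Orobitg and Verdera \cite{OV}:
\begin{align}\label{ov}
\Hc(\{\HL g>\lambda\})\lesssim\lambda^{-\beta/d}\int|g|^{\beta/d}\,d\Hc.
\end{align}

Put $\HL_{d-\beta}\sigma(x)=\sup_{r>0}r^{-\beta}|\sigma|(B(x,r))$. Summation over annuli and the Vitali covering lemma give, respectively,
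\begin{align}\label{weak}
\M\sigma\lesssim\HL_{d-\beta}\sigma,\qquad \lambda\,\Hc(\{\HL_{d-\beta}\sigma>\lambda\})\lesssim\|\sigma\|.
\end{align}
In particular, a Frostman $\beta$-atom is a bounded multiple of a $\beta$-atom. We also write
\begin{align*}
J_\alpha\sigma:=\frac{1}{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}|e^{t\Delta}\sigma|\,dt\leq I_\alpha|\sigma|.
\end{align*}

\begin{lem}\label{decay}
If $\supp a\subset Q$ and $a(Q)=0$, then for $x\notin2Q$
\begin{align*}
\M a(x)\lesssim\frac{\|a\|\,\ell(Q)}{|x-z_Q|^{\beta+1}},\qquad J_\alpha a(x)\lesssim\frac{\|a\|\,\ell(Q)}{|x-z_Q|^{d-\alpha+1}}.
\end{align*}
\end{lem}
\begin{proof}
By the mean value theorem, $|e^{t\Delta}a(x)|\lesssim\|a\|\ell(Q)t^{-(d+1)/2}e^{-c|x-z_Q|^2/t}$. Both bounds follow.
\end{proof}

For a cube $Q$ and a measure $\sigma$ define
\begin{align*}
s_Q(\sigma):=\sup\big\{|\scalprod{\sigma}{\psi}|\colon\psi\in C_c^\infty(Q),\ \|\partial^\gamma\psi\|_\infty\leq\ell(Q)^{-|\gamma|}\text{ for }|\gamma|\leq N\big\}.
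\end{align*}
Note that $s_Q(\sigma)\leq|\sigma|(Q)$. The associated grand maximal function is
\begin{align*}
G\mu(x):=\sup_{Q\ni x}\ell(Q)^{-\beta}s_Q(\mu).
\end{align*}

\begin{lem}\label{grand}
For $\mu\in M_b(\R^d)$ and $1\leq q\leq\infty$ one has $\|G\mu\|_{L^{1,q}(\Hc)}\lesssim\|\M\mu\|_{L^{1,q}(\Hc)}$.
\end{lem}
\begin{proof}
Let $\psi$ be admissible for $s_Q$, let $\tau=\ell(Q)^2$, and put $h(t)=\scalprod{\mu}{e^{t\Delta}\psi}$. For $m\leq d+1$,
\begin{align*}
|h^{(m)}(t)|=|\scalprod{e^{t\Delta}\mu}{\Delta^m\psi}|\lesssim\tau^{-m}t^{(\beta-d)/2}\int_Q\M\mu\,dx.
\end{align*}
By Taylor's formula at $\tau$,
\begin{align*}
|h(0)|\leq\sum_{m=0}^d\tau^m|h^{(m)}(\tau)|+\int_0^\tau t^d|h^{(d+1)}(t)|\,dt\lesssim\ell(Q)^{\beta-d}\int_Q\M\mu\,dx.
\end{align*}
Hence $G\mu\lesssim\HL(\M\mu)$. Applying \eqref{ov} to $\M\mu\cdot\chi_{\{\M\mu>\lambda/2\}}$, we get
\begin{align*}
\lambda\,\Hc(\{\HL(\M\mu)>\lambda\})\lesssim\sum_{n\geq-1}2^{-n(1-\beta/d)}\,2^n\lambda\,\Hc(\{\M\mu>2^n\lambda\}).
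\end{align*}
Since $\beta<d$, Minkowski's inequality in $L^q(d\lambda/\lambda)$ completes the proof.
\end{proof}

Fix $\varphi\in C_c^\infty((-1,1)^d)$ with $\varphi\geq0$ and $\sum_{z\in\Z^d}\varphi(\cdot-z)=1$, and put $\varphi_Q=\varphi((\cdot-z_Q)/\ell(Q))$. Then $\int\varphi_Q=\ell(Q)^d$ and $\sum_{Q\in\Q_k}\varphi_Q=1$ for every $k$. Given a measure $\sigma$, let $P_Q\sigma$ be the product of $\varphi_Q$ and the polynomial of degree less than $N$ for which $\varphi_Q\sigma-P_Q\sigma$ annihilates all polynomials of degree less than $N$.

\begin{lem}\label{projection}
There is $C_0=C_0(d)\geq1$ such that, for all smooth $\psi$,
\begin{align}
|P_Q\sigma|&\leq C_0\,s_Q(\sigma)\,\ell(Q)^{-d}\varphi_Q,\label{P1}\\
|\scalprod{\varphi_Q\sigma-P_Q\sigma}{\psi}|&\leq C_0\,s_Q(\sigma)\,\ell(Q)^N\max_{|\gamma|=N}\|\partial^\gamma\psi\|_\infty.\label{P2}
\end{align}
\end{lem}
\begin{proof}
By scaling, assume $Q=(-1,1)^d$. The Gram matrix of the monomials of degree less than $N$ in $L^2(\varphi\,dx)$ is invertible, and $|\scalprod{\sigma}{x^\gamma\varphi}|\lesssim s_Q(\sigma)$. So $P_Q\sigma$ is well defined and satisfies \eqref{P1}.

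In \eqref{P2} we may subtract from $\psi$ its Taylor polynomial of degree $N-1$ at the origin. All derivatives of $\psi$ of order at most $N$ are then bounded on $Q$ by a multiple of $\max_{|\gamma|=N}\|\partial^\gamma\psi\|_\infty$. Now estimate $\scalprod{\sigma}{\varphi\psi}$ by the definition of $s_Q$, and $\scalprod{P_Q\sigma}{\psi}$ by \eqref{P1}.
\end{proof}

\section{A Decomposition of Finite Measures}\label{decomposition}
Fix an integer $L\geq5$ such that
\begin{align}\label{choiceL}
2\cdot3^dC_0\sum_{m\geq1}L^{-2m}\leq1.
\end{align}
We first assign a level to every cube of $\Q$. The covering argument at the start of the proof is of the kind used in \cite{OV} and \cite[Lemma 2.1]{SS}.

\begin{lem}\label{levels}
Let $\mu\in M_b(\R^d)$ be non-zero. There exist a function $j\colon\Q\to\Z$ and a family $\T\subset\Q$ with the following properties, where $w(Q)=A^{j(Q)}\ell(Q)^\beta$.
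\begin{enumerate}
\item[(a)] $s_Q(\mu)\leq w(Q)\lesssim\|\mu\|$ for all $Q\in\Q$.
\item[(b)] If $R\in\Q_n$ meets $Q\in\Q_k$ and $n<k$, then $j(Q)-1\leq j(R)\leq j(Q)+k-n$.
\item[(c)] If $R\in\Q_n\setminus\T$ meets $Q\in\Q_{n+1}$, then $j(R)\leq j(Q)$.
\item[(d)] The numbers $\tau_j=\sum_{Q\in\T,\,j(Q)=j}w(Q)$ satisfy $\|\tau\|_{\ell^q}\lesssim\|\M\mu\|_{L^{1,q}(\Hc)}$ for all $q\in[1,\infty]$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i\in\Z$ consider the open set $\Omega_i=\{G\mu>A^{i-1}\}$. It has finite content by Lemma \ref{grand} and \eqref{weak}. Cover it by half-open $L$-adic cubes $T_m$ with $\sum_mr(T_m)^\beta\lesssim\Hc(\Omega_i)$, where $r(\cdot)$ is the sidelength. Call an $L$-adic cube $T$ heavy if $\sum_{T_m\subset T}r(T_m)^\beta\geq r(T)^\beta$. Heavy cubes have bounded size. The maximal ones form a disjoint family $\mathcal{C}_i$, and
\begin{align*}
\sum_{T\in\mathcal{C}_i}r(T)^\beta\lesssim\Hc(\Omega_i).
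\end{align*}
Every $L$-adic cube $T\subset\Omega_i$ lies in a member of $\mathcal{C}_i$. Indeed, either $T$ lies in some $T_m$, which is heavy, or it is covered by the $T_m$ it contains. In the second case $\sum_{T_m\subset T}r(T_m)^d\geq r(T)^d$, and $T$ is heavy because $\beta<d$.

A \emph{mark} is a triple
\begin{align*}
(x,r,j)=(x_T,\,L^nr(T),\,i-n),\qquad i\in\Z,\quad T\in\mathcal{C}_i,\quad n\geq0,
\end{align*}
where $x_T$ is the center of $T$. We call $r$ its radius and $j$ its level. If $(x,r,j)$ is a mark, then so is $(x,Lr,j-1)$. Let $F_j$ be the sum of $A^jr^\beta$ over the marks of level $j$. Since $A=L^d$,
\begin{align*}
F_j\lesssim\sum_{n\geq0}L^{-n(d-\beta)}A^{j+n}\Hc(\Omega_{j+n}).
\end{align*}
By Lemma \ref{grand} and \eqref{weak},
\begin{align}\label{F}
\|F\|_{\ell^q}\lesssim\|\M\mu\|_{L^{1,q}(\Hc)},\qquad\|F\|_{\ell^\infty}\lesssim\|\mu\|.
\end{align}

Say that $Q\in\Q$ is \emph{attached} to the mark $(x,r,j)$ if
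\begin{align*}
\ell(Q)\leq r\qquad\text{and}\qquad|z_Q-x|_\infty\leq r+2\ell(Q).
\end{align*}
In this case $A^j\ell(Q)^\beta\leq F_j\lesssim\|\mu\|$. Since $\mu\neq0$ there is at least one mark $(x,r,j)$, and any given $Q$ is attached to $(x,L^nr,j-n)$ for large $n$. We may therefore define $j(Q)$ as the largest level of a mark to which $Q$ is attached, and then $w(Q)\lesssim\|\mu\|$. Let $\T$ consist of the cubes $Q$ that are attached to a mark of level $j(Q)$ and radius $\ell(Q)$. Each mark accounts for at most $7^d$ such cubes. Thus $\tau_j\leq7^dF_j$, and (d) follows from \eqref{F}.

If $s_Q(\mu)>w(Q)$, then $Q\subset\Omega_{j(Q)+1}$. The $L$-adic cube $z_Q+[0,\ell(Q))^d$ then lies in some $T\in\mathcal{C}_{j(Q)+1}$, and $Q$ is attached to $(x_T,r(T),j(Q)+1)$. This contradiction proves (a).

Let $R$ and $Q$ be as in (b), so that $|z_R-z_Q|_\infty\leq\ell_n+\ell_k$. If $Q$ is attached to $(x,r,j(Q))$, then $|z_R-x|_\infty\leq5r\leq Lr$. So $R$ is attached to $(x,Lr,j(Q)-1)$, which gives the first inequality in (b). If $R$ is attached to $(x,r,j(R))$, then
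\begin{align*}
|z_Q-x|_\infty\leq r+3\ell_n+\ell_k\leq r+2\ell_k.
\end{align*}
So $Q$ is attached to $(x,L^mr,j(R)-m)$, where $m\geq0$ is the least integer with $L^mr\geq\ell_k$. As $m\leq k-n$, this gives the second inequality in (b). In the situation of (c) we have $r\geq\ell_{n+1}$, and hence $m=0$.
\end{proof}

With the levels in hand we can give the

\begin{proof}[Proof of Theorem \ref{master}]
Assume $\mu\neq0$, take $j$, $w$ and $\T$ from Lemma \ref{levels}, and put $K=12C_0$. We fix a starting scale $k_0\in\Z$, which will tend to $-\infty$ in the last step. No constant depends on $k_0$.

Set $\mu_{k_0}=\mu$ and $\Sel_{k_0}=\Q_{k_0}$. For $k>k_0$, once $\mu_k$ is defined, select the cubes
\begin{align*}
\Sel_k=\Big\{Q\in\Q_k\colon Q\in\T\ \text{ or }\ \int\varphi_Q\,d|\mu_k|\geq Kw(Q)\Big\}.
\end{align*}
For $k\geq k_0$ and $Q\in\Sel_k$ put $g_Q=P_Q\mu_k$ and $b_Q=\varphi_Q\mu_k-g_Q$, and define
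\begin{align*}
\mu_{k+1}=\mu_k-\sum_{Q\in\Sel_k}b_Q=\theta_k\mu_k+\sum_{Q\in\Sel_k}g_Q,\qquad\theta_k:=\sum_{Q\in\Q_k\setminus\Sel_k}\varphi_Q.
\end{align*}
By \eqref{P1}, $\|g_Q\|\leq C_0|\mu_k|(Q)$. So these series converge in norm and each $\mu_k$ is a finite measure. Write $\Theta_{n,k}=\prod_{n<m<k}\theta_m$, an empty product being $1$. Iteration gives, for $k_0\leq i<k$,
\begin{align}\label{expansion}
\mu_k=\sum_{R\in\Q_i\setminus\Sel_i}\Theta_{i,k}\varphi_R\mu_i+\sum_{n=i}^{k-1}\sum_{R\in\Sel_n}\Theta_{n,k}g_R.
\end{align}
The first sum is empty when $i=k_0$.

\emph{Step 1: the bound on smooth averages is preserved.} We claim that $s_Q(\mu_k)\leq2w(Q)$ for all $k\geq k_0$ and $Q\in\Q_k$. For $k=k_0$ this follows from (a). Assume it for the scales below $k$, and let $\psi$ be admissible for $s_Q$. For $m\geq1$, at most $3^dL^{md}$ cubes $R\in\Q_{k-m}$ meet $Q$, and by (b) each of them has $w(R)\leq L^{md}w(Q)$. If $R$ is selected, \eqref{P2} gives $|\scalprod{b_R}{\psi}|\leq2C_0w(R)L^{-mN}$. By (a) and \eqref{choiceL},
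\begin{align*}
|\scalprod{\mu_k}{\psi}|\leq w(Q)+2\cdot3^dC_0\,w(Q)\sum_{m\geq1}L^{m(2d-N)}\leq2w(Q).
\end{align*}
This proves the claim. By \eqref{P1}, every selected cube $R$ satisfies
\begin{align}\label{gbound}
|g_R|\leq2C_0A^{j(R)}\ell(R)^{\beta-d}\varphi_R,\qquad\|g_R\|\leq2C_0w(R).
\end{align}

\emph{Step 2: only neighboring levels interact.} Let $R\in\Q_n$ and $Q\in\Q_k$ with $k_0\leq n<k$. We claim that
\begin{align}\label{survival}
\varphi_R\Theta_{n,k}\varphi_Q\not\equiv0\quad\Longrightarrow\quad|j(R)-j(Q)|\leq1.
\end{align}
Let $y$ be a point where the product does not vanish. For $n<m<k$ there is a cube $Q_m\in\Q_m\setminus\Sel_m$ that contains $y$, and in particular $Q_m\notin\T$. Put $Q_k=Q$. By (b) and (c),
\begin{align*}
j(R)-1\leq j(Q_{n+1})\leq\dots\leq j(Q_k)=j(Q)\leq j(R)+1.
\end{align*}

\emph{Step 3: Frostman's condition.} We claim that
\begin{align}\label{frostman}
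[\varphi_Q\mu_k]_\beta\lesssim A^{j(Q)}\qquad\text{for all }k>k_0\text{ and }Q\in\Q_k.
\end{align}
Since $Q$ is covered by boundedly many balls of radius $\ell_{k-1}$, it suffices to consider a ball $B$ of radius $\ell_h$ with $h<k$. Multiply \eqref{expansion}, with $i=\max(h,k_0)$, by $\varphi_Q$. By \eqref{survival}, only cubes $R$ with $j(R)\leq j(Q)+1$ contribute.

The first sum is present only if $i=h>k_0$. Boundedly many of its cubes meet $B$, and since they were not selected, each has
\begin{align*}
\int\varphi_R\,d|\mu_i|<Kw(R)\lesssim A^{j(Q)}\ell_h^\beta.
\end{align*}
By \eqref{gbound}, the second sum contributes a function bounded by a multiple of
\begin{align*}
A^{j(Q)}\sum_{n\geq h}\ell_n^{\beta-d}\lesssim A^{j(Q)}\ell_h^{\beta-d}.
\end{align*}
Integrating over $B$ we obtain \eqref{frostman}. Together with \eqref{gbound} it shows that
\begin{align}\label{bbound}
[b_Q]_\beta\lesssim w(Q)\ell(Q)^{-\beta},\qquad\|b_Q\|\lesssim w(Q),\qquad Q\in\Sel_k,\ k>k_0.
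\end{align}

\emph{Step 4: the size of the coefficients.} For $R\in\Sel_n$ and $Q\in\Sel_k$ with $n<k$, put $e(R,Q)=\int\varphi_Q\Theta_{n,k}|g_R|\,dx$. The sum
\begin{align*}
\sum_{k>n}\sum_{Q\in\Sel_k}\varphi_Q\Theta_{n,k}=\sum_{k>n}(\Theta_{n,k}-\Theta_{n,k+1})
\end{align*}
is at most $1$, and therefore
\begin{align}\label{once}
\sum_Qe(R,Q)\leq\|g_R\|.
\end{align}
If $k>k_0$ and $Q\in\Sel_k\setminus\T$, the selection rule and \eqref{expansion} with $i=k_0$ give
\begin{align}\label{pay}
Kw(Q)\leq\sum_{n=k_0}^{k-1}\sum_{R\in\Sel_n}e(R,Q).
\end{align}
Let $m_j$ be the sum of $e(R,Q)$ over all $R\in\Sel_{k_0}$ and all larger selected cubes $Q$ with $j(Q)=j$. By \eqref{once},
\begin{align*}
\sum_jm_j\leq C_0\sum_{R\in\Q_{k_0}}|\mu|(R)\lesssim\|\mu\|.
\end{align*}
Let $x_j^\kappa$ be the sum of $w(Q)$ over the cubes $Q\in\Sel_k$ with $k_0<k\leq\kappa$ and $j(Q)=j$. Those in $\T$ contribute at most $\tau_j$. For the others we use \eqref{pay}, and estimate the terms with $n>k_0$ by \eqref{survival}, \eqref{once} and \eqref{gbound}. This yields
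\begin{align*}
x_j^\kappa\leq\tau_j+\frac{m_j}{K}+\frac{2C_0}{K}\big(x_{j-1}^{\kappa-1}+x_j^{\kappa-1}+x_{j+1}^{\kappa-1}\big).
\end{align*}
Hence $\|x^\kappa\|_{\ell^q}\leq\|\tau\|_{\ell^q}+\|m\|_{\ell^1}+\frac12\|x^{\kappa-1}\|_{\ell^q}$. Since $x^{k_0}=0$, induction and (d) give
\begin{align}\label{cost}
\sup_\kappa\|x^\kappa\|_{\ell^q}\leq2\|\tau\|_{\ell^q}+2\|m\|_{\ell^1}\lesssim\|\mu\|_{DS_\beta^q}.
\end{align}

\emph{Step 5: passage to the limit.} Fix a Schwartz function $\psi$ and put
\begin{align*}
D_Q=\begin{cases}\ell(Q)^N\sup_Q|\nabla^N\psi|,&\ell(Q)\leq1,\\ \ell(Q)^{-\beta}\sum_{U\cap Q\neq\emptyset}\sup_U|\psi|,&\ell(Q)>1,\end{cases}
\end{align*}
where $U$ ranges over the unit lattice cubes. Then $\sum_{Q\in\Q_k}D_Q\leq C_\psi\min(\ell_k^{N-d},\ell_k^{-\beta})$, and so $\sum_{Q\in\Q}D_Q<\infty$. By \eqref{bbound}, the vanishing moments of $b_Q$, and the bound $w(Q)\lesssim\|\mu\|$,
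\begin{align}\label{dominated}
|\scalprod{b_Q}{\psi}|\lesssim\|\mu\|D_Q,\qquad Q\in\Sel_k,\ k>k_0.
\end{align}
In the same way \eqref{frostman} gives $|\scalprod{\mu_k}{\psi}|\lesssim\|\mu\|\sum_{Q\in\Q_k}D_Q$ for large $k$, and this tends to zero. Therefore
\begin{align}\label{almost}
\scalprod{\mu}{\psi}=\sum_{R\in\Q_{k_0}}\scalprod{b_R}{\psi}+\sum_{k>k_0}\sum_{Q\in\Sel_k}\scalprod{b_Q}{\psi}.
\end{align}
By \eqref{P2}, the first sum is at most $C_\psi\ell_{k_0}^N\|\mu\|$ in absolute value.

The family $\Q$ is countable, and $j$ and $w$ do not depend on $k_0$. By a diagonal argument there is a sequence $k_0\to-\infty$ along which each cube is either eventually selected or eventually not selected. Let $\Sel$ be the family of cubes of the first kind. By \eqref{bbound} we may also arrange that, for each $Q\in\Sel$, the measures $b_Q/w(Q)$ converge weakly-star to a measure $a_Q$. They are all supported in the compact set $\supp\varphi_Q$, so (1) holds. Assertion (2) follows from \eqref{almost}, \eqref{dominated} and dominated convergence. Assertion (3) follows from \eqref{cost} and Fatou's lemma.
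\end{proof}

\section{The Characterization and Sobolev Inequalities}\label{proofs}
We will use the following elementary bound, proved by summation over annuli. For $\sigma\geq0$ and $s,\epsilon>0$,
\begin{align}\label{annuli}
\int\ell^{-s}\Big(1+\frac{|x-z|}{\ell}\Big)^{-s-\epsilon}d\sigma(x)\lesssim[\sigma]_s.
\end{align}

\begin{proof}[Proof of Theorem \ref{characterization}]
We show that $N_2\lesssim N_1\lesssim N_4\lesssim N_2$ and that $N_2\lesssim N_3\lesssim N_4$.

The bound $N_2\lesssim N_1$ is due to \cite{SS}, and we recall the argument. By Lemma \ref{decay} and \eqref{annuli}, a $\beta$-atom satisfies $\int\M a\,d\sigma\lesssim[\sigma]_\beta$ for $\sigma\geq0$. If $\mu_n\to\mu$ weakly-star, then $\M\mu\leq\liminf\M\mu_n$ pointwise and $\|\mu\|\leq\liminf\|\mu_n\|$. Fatou's lemma and \eqref{adams} give the bound.

Next, $N_1\lesssim N_4$ because Frostman $\beta$-atoms are bounded multiples of $\beta$-atoms.

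If $N_2<\infty$, Theorem \ref{master} with $q=1$ gives $\sum_{Q\in\Sel}w(Q)\lesssim N_2$. The $a_Q$ are bounded multiples of Frostman $\beta$-atoms. So $\sum w(Q)a_Q$ converges in norm, and its sum is $\mu$. Thus $N_4\lesssim N_2$.

For the two remaining bounds let $\alpha=d-\beta$. We use estimates that go back to Adams \cite{Adams75}. Let $a$ be a Frostman $\beta$-atom for a cube $Q$ centered at zero, and write $\ell=\ell(Q)$. If $B$ is a ball of radius $\rho$, then
\begin{align*}
\frac{1}{|B|}\int_B|I_\alpha(\chi_{2B}a)|\lesssim\rho^{-\beta}|a|(2B)\lesssim[a]_\beta,\qquad\sup_B|\nabla I_\alpha(\chi_{(2B)^c}a)|\lesssim\frac{[a]_\beta}{\rho}.
\end{align*}
Hence $\HL^\#(I_\alpha a)\lesssim\ell^{-\beta}$ everywhere. Put $\epsilon=\min(1,\alpha/2)$, so that $\beta+\epsilon<d$. We have $\int_{2Q}|I_\alpha a|\lesssim\ell^\alpha$, and by Lemma \ref{decay} $|I_\alpha a(y)|\lesssim\ell^\epsilon|y|^{-\beta-\epsilon}$ outside $2Q$. For $x\notin4Q$ this gives $\HL(I_\alpha a)(x)\lesssim\ell^\alpha|x|^{-d}+\ell^\epsilon|x|^{-\beta-\epsilon}$. Altogether,
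\begin{align*}
\HL^\#(I_\alpha a)(x)\lesssim\ell^{-\beta}(1+|x|/\ell)^{-\beta-\epsilon}.
\end{align*}
If $\mu=\sum\lambda_ia_i$ in norm, the potentials converge in $L^1_{loc}$, and so $\HL^\#(I_\alpha\mu)\leq\sum|\lambda_i|\HL^\#(I_\alpha a_i)$. Now \eqref{annuli} and \eqref{adams} give $N_3\lesssim N_4$.

Finally, let $\Phi=(-\Delta)^{\alpha/2}p_1$ and $\Phi_r=r^{-d}\Phi(\cdot/r)$. Then $|\Phi(x)|\lesssim(1+|x|)^{-d-\alpha}$ and $\int\Phi=0$, and $u=I_\alpha\mu$ satisfies $u*\Phi_r=r^\alpha e^{r^2\Delta}\mu$. With $B_n=B(x,2^nr)$,
\begin{align*}
|u*\Phi_r(x)|\lesssim\sum_{n\geq0}\frac{2^{-n\alpha}}{|B_n|}\int_{B_n}|u-u_{B_0}|\lesssim\sum_{n\geq0}(n+1)2^{-n\alpha}\HL^\#u(x).
\end{align*}
Thus $\M\mu\lesssim\HL^\#(I_\alpha\mu)$, and $N_2\lesssim N_3$.
\end{proof}

The trace theorem uses the fact that our atoms satisfy a bound on their total variation.

\begin{proof}[Proof of Theorem \ref{trace}]
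Suppose $T(\nu)<\infty$. On a cube $Q$ one has $I_\alpha(\chi_Q\nu)\gtrsim\nu(Q)\ell(Q)^{\alpha-d}$, and $\Hc(Q)\approx\ell(Q)^\beta$. Hence $[\nu]_{d-\alpha}\lesssim T(\nu)$. Let $a$ be a Frostman $\beta$-atom for $Q$. Lemma \ref{decay} and \eqref{annuli} give $\int_{(2Q)^c}J_\alpha a\,d\nu\lesssim T(\nu)$. By Fubini's theorem and \eqref{adams},
\begin{align*}
\int_{2Q}J_\alpha a\,d\nu\leq\int I_\alpha(\chi_{2Q}\nu)\,d|a|\lesssim\frac{1}{\ell(Q)^\beta}\int_{2Q}I_\alpha(\chi_{2Q}\nu)\,d\Hc\lesssim T(\nu).
\end{align*}
If $\mu=\sum\lambda_ia_i$ in norm, then $J_\alpha\mu\leq\sum|\lambda_i|J_\alpha a_i$ everywhere. By Theorem \ref{characterization}, $\|J_\alpha\mu\|_{L^1(\nu)}\lesssim T(\nu)\|\mu\|_{DS_\beta}$. This proves the last assertion, and also \eqref{traceineq} with $C\lesssim T(\nu)$.

Conversely, assume \eqref{traceineq}. Let $\sigma\geq0$ be carried by $Q$, with $[\sigma]_\beta\leq1$. Let $\sigma_\epsilon\geq0$ be standard mollifications of $\sigma$ supported in $2Q$, so that $[\sigma_\epsilon]_\beta\leq1$. Choose a vector $v$ of length $D\ell(Q)$, where $D=D(\alpha,d)$ is so large that
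\begin{align*}
|x-y-v|^{\alpha-d}\leq\tfrac12|x-y|^{\alpha-d},\qquad x\in Q,\ y\in2Q.
\end{align*}
Put $g=\sigma_\epsilon-\sigma_\epsilon(\cdot-v)$. Then $\ell(Q)^{-\beta}g$ is a bounded multiple of a Frostman $\beta$-atom, and $I_\alpha g\geq\frac12I_\alpha\sigma_\epsilon$ on $Q$. Since $I_\alpha\sigma\leq\liminf_{\epsilon\to0}I_\alpha\sigma_\epsilon$, Fatou's lemma gives
\begin{align*}
\int I_\alpha(\chi_Q\nu)\,d\sigma=\int_QI_\alpha\sigma\,d\nu\lesssim C\ell(Q)^\beta.
\end{align*}
By \eqref{adams} for the function $\chi_QI_\alpha(\chi_Q\nu)$, we conclude that $T(\nu)\lesssim C$.
\end{proof}

For $q>1$ the coefficients in Theorem \ref{master} need not be summable. We therefore estimate all atoms of a given size together.

\begin{proof}[Proof of Theorem \ref{sobolev}]
Take the decomposition of Theorem \ref{master}. Let $x_{j,k}$ be the sum of $w(Q)$ over $Q\in\Sel\cap\Q_k$ with $j(Q)=j$, and let $X_k=\sup_jx_{j,k}$. Since $\sum_kx_{j,k}=x_j$ and $q\geq1$,
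\begin{align*}
\|X\|_{\ell^q(\Z)}\leq\|(x_{j,k})\|_{\ell^q(\Z^2)}\leq\|x\|_{\ell^q(\Z)}\lesssim\|\mu\|_{DS_\beta^q}.
\end{align*}
At most $X_k/(A^j\ell_k^\beta)$ cubes of $\Sel\cap\Q_k$ have level $j$. Summing a geometric series, we find that $\#\{Q\in\Sel\cap\Q_k\colon w(Q)>\lambda\}\lesssim X_k/\lambda$. Since $p>1$, it follows that
\begin{align}\label{sequence}
\|(w(Q))_{Q\in\Sel\cap\Q_k}\|_{\ell^{p,1}}\lesssim X_k.
\end{align}

Fix $k$ and $t$, put $s=\sqrt t/\ell_k$, and consider the operator
\begin{align*}
V\colon(v_Q)\mapsto\sum_{Q\in\Sel\cap\Q_k}v_Q\,e^{t\Delta}a_Q.
\end{align*}
Clearly $\|V\|_{\ell^1\to L^1}\lesssim1$. We claim that
\begin{align*}
\|V\|_{\ell^\infty\to L^\infty}\lesssim t^{-d/2}\omega(s),\qquad\omega(s):=\min(s^\beta,s^{-1}).
\end{align*}
For $s\leq1$ this holds because the measure $\sum_{Q\in\Sel\cap\Q_k}|a_Q|$ gives mass $O(s^\beta)$ to every ball of radius $\sqrt t$. For $s>1$ the vanishing moments give $|e^{t\Delta}a_Q(x)|\lesssim s^{-N}t^{-d/2}e^{-c|x-z_Q|^2/t}$, and the sum of these bounds over $\Q_k$ is $O(s^{d-N}t^{-d/2})$.

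Real interpolation yields $\|V\|_{\ell^{p,1}\to L^{p,1}}\lesssim t^{-\alpha/2}\omega(s)^{\alpha/d}$. Assertion (2) of Theorem \ref{master} applies to translates of the heat kernel, so by \eqref{sequence}
\begin{align*}
E_\alpha(t):=t^{\alpha/2}\|e^{t\Delta}\mu\|_{L^{d/(d-\alpha),1}}\lesssim\sum_{k\in\Z}\omega(\sqrt t/\ell_k)^{\alpha/d}X_k.
\end{align*}
By Schur's test,
\begin{align}\label{besov}
\|E_\alpha\|_{L^q(dt/t)}\lesssim\|X\|_{\ell^q}\lesssim\|\mu\|_{DS_\beta^q}.
\end{align}

It remains to estimate the Lorentz norm. Choose $0<\alpha_0<\alpha_1<d$ with midpoint $\alpha$. Put $r_i=d/(d-\alpha_i)$, $\zeta=t^{(\alpha_1-\alpha_0)/2}$ and $u(t)=t^{\alpha/2}e^{t\Delta}\mu$. Then
\begin{align*}
\zeta^{-1/2}\max\big(\|u(t)\|_{L^{r_0}},\,\zeta\|u(t)\|_{L^{r_1}}\big)\lesssim E_{\alpha_0}(t)+E_{\alpha_1}(t).
\end{align*}
The potential $I_\alpha\mu$ is a constant multiple of $\int_0^\infty u(t)\,dt/t$. By the $J$-method \cite[Theorems 3.3.1 and 5.3.1]{BL}, its norm in $(L^{r_0},L^{r_1})_{1/2,q}=L^{p,q}$ is at most a multiple of $\|E_{\alpha_0}+E_{\alpha_1}\|_{L^q(dt/t)}$. We conclude by \eqref{besov} for $\alpha_0$ and $\alpha_1$.
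\end{proof}

\section{The Sharp Dimension Estimate}\label{dimensionsection}
This section does not use the decomposition.

\begin{proof}[Proof of Theorem \ref{dimension}]
We begin with the upper bound. Let $E_n=\{\HL_{d-\beta}\mu\leq n\}$. Then $[\chi_{E_n}\mu]_\beta\leq2^\beta n$, so $\M(\chi_{E_n}\mu)$ is bounded. By \eqref{weak},
\begin{align*}
\limsup_{\lambda\to\infty}\lambda\,\Hc(\{\M\mu>\lambda\})\lesssim|\mu|(\R^d\setminus E_n).
\end{align*}
The sets $\R^d\setminus E_n$ decrease to an $\mathcal{H}^\beta$-null set, again by \eqref{weak}. So the limit of the right hand side is at most $\|\mu_s\|$.

For the lower bound assume $\mu_s\neq0$. After replacing $\mu$ by $-\mu$ if necessary, we find a compact set $E$ with $\mathcal{H}^\beta(E)=0$ such that $\sigma=\chi_E\mu$ is non-negative and $\|\sigma\|\geq\|\mu_s\|/3$. For $\lambda>0$ consider the maximal half-open dyadic cubes $T$ with $\sigma(T)>\lambda r(T)^\beta$, and let $W_\lambda$ be their union.

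The set $E\setminus W_\lambda$ can be covered by dyadic cubes $R$ that meet it and have $\sum r(R)^\beta$ arbitrarily small. Each such cube has $\sigma(R)\leq\lambda r(R)^\beta$. Hence $W_\lambda$ carries $\sigma$. Put
\begin{align*}
\tilde\sigma=\sum_T\frac{\sigma(T)}{|T|}\chi_T\,dx.
\end{align*}
By maximality, $\sigma(T)\leq2^\beta\lambda r(T)^\beta$. So a dyadic cube $R$ that lies in some $T$ has $\tilde\sigma(R)\leq2^\beta\lambda r(R)^\beta$. Any other dyadic cube has $\tilde\sigma(R)=\sigma(R)\leq\lambda r(R)^\beta$. Thus $[\tilde\sigma]_\beta\lesssim\lambda$, and
\begin{align}\label{reverse}
\lambda\,\Hc(W_\lambda)\gtrsim\tilde\sigma(W_\lambda)=\|\sigma\|.
\end{align}
The choice $t=r(T)^2$ shows that $\M\sigma>3c\lambda$ on $W_\lambda$ for some $c=c(d)>0$.

Given $\epsilon>0$, choose $\delta>0$ such that the $2\delta$-neighborhood $U$ of $E$ has $|\mu|(U\setminus E)<\epsilon$. Each $T$ meets $E$ and has $r(T)^\beta<\|\sigma\|/\lambda$. So for large $\lambda$ the set $W_\lambda$ lies in the $\delta$-neighborhood of $E$, where $\M(\chi_{U^c}\mu)\lesssim\delta^{-\beta}\|\mu\|$. Since $\sigma=\mu-\chi_{U\setminus E}\mu-\chi_{U^c}\mu$, for all large $\lambda$ we have
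\begin{align*}
W_\lambda\subset\{\M\mu>c\lambda\}\cup\{\M(\chi_{U\setminus E}\mu)>c\lambda\}.
\end{align*}
By \eqref{reverse} and \eqref{weak},
\begin{align*}
\|\sigma\|\lesssim\liminf_{\lambda\to\infty}\lambda\,\Hc(\{\M\mu>\lambda\})+\epsilon.
\end{align*}
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stability}]
Let $\mu_n\to\mu$ weakly-star. Then $\M\mu\leq\liminf\M\mu_n$ pointwise. Applying \eqref{adams} to the characteristic functions of the level sets, and using Fatou's lemma, we get
\begin{align*}
\Hc(\{\M\mu>\lambda\})\lesssim\liminf_{n\to\infty}\Hc(\{\M\mu_n>\lambda\}).
\end{align*}
By Fatou's lemma in $\lambda$, $\|\mu\|_{DS_\beta^q}\lesssim\sup_n\|\mu_n\|_{DS_\beta^q}$. Since $q<\infty$, the lower limit in Theorem \ref{dimension} is then zero, and so $\mu_s=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams75} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. \textbf{42} (1975), 765--778.

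\bibitem{Adams88} D. R. Adams, \emph{A note on Choquet integrals with respect to Hausdorff capacity}, Function spaces and applications (Lund, 1986), Lecture Notes in Math. 1302, Springer, Berlin, 1988, 115--124.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{CGHS} Y.-W. B. Chen, J. Goodman, F. Hernandez, and D. Spector, \emph{An atomic decomposition of one-dimensional metric currents without boundary}, arXiv:2502.09871.

\bibitem{Coifman} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

\bibitem{DX} G. Dafni and J. Xiao, \emph{Some new tent spaces and duality theorems for fractional Carleson measures and $Q_\alpha(\R^n)$}, J. Funct. Anal. \textbf{208} (2004), 377--422.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

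\bibitem{HS} F. Hernandez and D. Spector, \emph{Fractional integration and optimal estimates for elliptic systems}, arXiv:2008.05639.

\bibitem{Latter} R. H. Latter, \emph{A characterization of $H^p(\R^n)$ in terms of atoms}, Studia Math. \textbf{62} (1978), 93--101.

\bibitem{OV} J. Orobitg and J. Verdera, \emph{Choquet integrals, Hausdorff content and the Hardy--Littlewood maximal operator}, Bull. London Math. Soc. \textbf{30} (1998), 145--150.

\bibitem{Sawyer} E. T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SSS} D. Spector, C. B. Stockdale, and D. Stolyarov, \emph{An atomic decomposition for functions of bounded variation}, arXiv:2505.02053.

\bibitem{SS} D. Spector and D. Stolyarov, \emph{On dimension stable spaces of measures}, arXiv:2405.10728.

\bibitem{SteinLlogL} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

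\bibitem{XZ} J. Xiao and N. Zhang, \emph{A limiting weak type estimate for capacitary maximal function}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 7--11.

\bibitem{YSY} W. Yuan, Y. Sawano, and D. Yang, \emph{Decompositions of Besov--Hausdorff and Triebel--Lizorkin--Hausdorff spaces and their applications}, arXiv:1001.1510.

\end{thebibliography}
\end{document}
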